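\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title{A Short Computer-Free Proof that $q$-Steiner Systems Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
A $q$-Steiner system $\dS_q[t,k,n]$ is a family of $k$-dimensional subspaces
of $\F_q^n$ that covers each $t$-dimensional subspace exactly once. Nontrivial
systems with $t\geq2$ were first found by a computer search, and later by a
long probabilistic argument. We give a short proof of their existence that
needs no computation. For every prime power $q$ and all large
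$n\equiv1\pmod6$, it yields a system $\dS_q[2,3,n]$ invariant under a Singer
subgroup. The only substantial result quoted is the theorem of Pippenger and
Kahn on almost perfect matchings in hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Steiner system} $S(t,k,n)$ is a family of $k$-subsets of an $n$-set
that covers each $t$-subset exactly once. In the 1970s,
Cameron~\cite{Cameron} and Delsarte~\cite{Delsarte} studied what happens when
sets are replaced by vector spaces over a finite field. A
\emph{$q$-Steiner system} $\dS_q[t,k,n]$ is a family of $k$-dimensional
subspaces of $\F_q^n$, its \emph{blocks}, that covers each $t$-dimensional
subspace exactly once. It is \emph{nontrivial} if $t<k<n$.

For $t=1$ these systems are the spreads of projective geometry. For $t\geq2$ no
nontrivial example was known for decades, and Metsch~\cite{Metsch} conjectured
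that there is none. Braun, Etzion, \"Osterg{\aa}rd, Vardy, and
Wassermann~\cite{BEOVW} refuted this conjecture.

\begin{theorem}\label{thm:main}
Nontrivial $q$-Steiner systems with $t\geq2$ exist.
\end{theorem}

We know of two proofs. The one in~\cite{BEOVW} obtains an $\dS_2[2,3,13]$ by
prescribing the normalizer of a Singer subgroup and solving an exact cover
problem by computer. Its fifteen base blocks are short to print, but in
practice a machine is needed to check them, and they do not explain why a
solution should exist. The other is due to Keevash, Sah, and
Sawhney~\cite{KSS}, who proved that $\dS_q[t,k,n]$ exists for all large $n$
satisfying the divisibility conditions. Their long argument uses a randomized
algebraic template, many field structures on the same space, bounded integral
decompositions, and several random exchange processes.

We give a third proof, which is short and can be checked entirely by hand.
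Besides Chernoff's bound and the Schwartz--Zippel lemma, it quotes only the
Pippenger--Kahn theorem (Theorem~\ref{thm:kahn}), a general tool that by itself
gives only approximate systems; see~\cite{BE}. What we prove is the following
stronger statement, which to our knowledge is new.

\begin{theorem}\label{thm:singer}
For every prime power $q$ and every sufficiently large $n\equiv1\pmod6$, there
is an $\dS_q[2,3,n]$ invariant under a Singer subgroup.
\end{theorem}

Here is the approach. As in~\cite{BEOVW}, we pass to orbits, so that the task
is to find a perfect matching in a hypergraph. We reserve a small random set
$R$ of vertices, and build a small set $A$ that can complete the matching
whichever part of $R$ is left over. We then match almost all other vertices,
cover the remaining few with the help of $R$, and finish with $A$. Passing to
orbits is what keeps this short. In~\cite{KSS}, each set that is put aside must
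be well spread over the space. Since a Singer subgroup is transitive on points,
here it only has to be \emph{small}.

The plan just described is that of Delcourt and Postle~\cite{DP} for ordinary
designs, also followed by Keevash~\cite{Keevash}; so is the idea of building
$A$ from many absorbers of bounded size. The use of a few generators in place
of a description of the relevant lattice comes from~\cite{KSS}, and the
reduction of their coefficients by local identities is as
in~\cite{KSS,Keevash}. Lemma~\ref{lem:absorber} adapts an argument of Delcourt,
Kelly, and Postle~\cite{DKP}, which they trace to Keevash. We replace their two
gadgets by a single cube, in the spirit of the octahedra of Graver and
Jurkat~\cite{GJ}. Lemma~\ref{lem:almost} is a form of the regularity boosting
of~\cite{GKLO}. None of the results of these papers is assumed.

Section~\ref{sec:orbits} introduces the hypergraph of orbits, and
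Section~\ref{sec:absorbers} constructs the set $A$. In Section~\ref{sec:cover}
we find the perfect matching, which proves both theorems.
Section~\ref{sec:related} records consequences for difference families and
codes, and Section~\ref{sec:open} discusses what remains open.

\section{Orbits under a Singer subgroup}\label{sec:orbits}

Throughout, $q$ is fixed, $n\equiv1\pmod6$ is sufficiently large, and all
constants, including those implied by $O(\cdot)$, depend only on $q$ unless
stated otherwise. We identify $\F_q^n$ with the field $F=\F_{q^n}$, and call
$\F_q$-subspaces of dimension $1$, $2$, $3$ \emph{points}, \emph{lines},
\emph{planes}. Put
\[
r=q^2+q+1,\qquad s=(q+1)^2,\qquad M=q^3(q+1)r,\qquad
\lambda=\frac{q^{n-2}-1}{q-1}.
\]
Each plane contains $r$ lines, and each line lies in $\lambda$ planes. The
reader who wants only Theorem~\ref{thm:main} may take $q=2$, $r=7$, $s=9$,
and $M=168$.

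The Singer subgroup $F^*$ acts on subspaces by multiplication, through the
quotient $C=F^*/\F_q^*$. The group $C$ is regular on points. It acts freely on
lines and on planes: a subspace fixed by $\gamma$ is a vector space over
$\F_q(\gamma)$, so the degree of $\gamma$ divides both its dimension and $n$.

Let $X$ be the set of orbits of lines, let $N=|X|$, and write $[\ell]$ for the
orbit of~$\ell$. An orbit has as many lines as there are points, so it has
exactly $q+1$ lines through each point. Counting all lines through a point gives
\begin{equation}\label{eq:count}
(q+1)N=q\lambda+1.
\end{equation}
In particular, $N\leq\lambda\leq q^n=O(N)$.

A plane is \emph{good} if its $r$ lines lie in distinct orbits. Define an
$r$-uniform hypergraph on the vertex set $X$ by taking, for each orbit of good
planes $B$, the edge $\{[\ell]:\ell\subset B\}$. Parallel edges are allowed.
Because the action is free, the edges through $[\ell]$ correspond bijectively
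to the good planes through $\ell$. Call a subset of $X$ \emph{tileable} if it
is a disjoint union of edges. If $X$ is tileable, then the orbits of planes
used in a tiling cover every line exactly once. So Theorem~\ref{thm:singer}
follows once we show that $X$ is tileable.

All the configurations we need are first built with indeterminates, in a space
\[
\widehat F=F\oplus\F_qz_1\oplus\dots\oplus\F_qz_d\ \subset\ F[z_1,\dots,z_d].
\]
The next lemma transfers them to $F$.

\begin{lemma}\label{lem:generic}
Let $\mathcal L$ be a set of $m$ lines of $\widehat F$, none contained in $F$,
and let $Z\subseteq X$. Substitute independent uniformly random elements of $F$
for $z_1,\dots,z_d$. With probability $1-O\bigl(m(m+|Z|)/N\bigr)$, the members
of $\mathcal L$ become lines of $F$ that lie in distinct orbits, all outside $Z$.
\end{lemma}

\begin{proof}
Let $\ell\in\mathcal L$. Choose a basis $a,b$ of $\ell$ in which some
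indeterminate $z$ has coefficient $1$ in $a$ and $0$ in $b$. If $a',b'$ is a
basis of any other line $\ell'$ of $\widehat F$, then $ab'-a'b$ is a nonzero
polynomial. Otherwise the irreducible polynomial $a$, which does not divide
$b$, would divide $a'$. Then $a'=\gamma a$ and $b'=\gamma b$ with $\gamma\in F$.
The coefficient of $z$ shows that $\gamma\in\F_q$, and so $\ell'=\ell$.

A nonzero polynomial of degree at most two vanishes with probability at most
$2q^{-n}$. If $\ell$ fails to become a line, one of its $O(1)$ nonzero elements
vanishes. If $\ell$ and $\ell'$ become lines in the same orbit, then
$ab'-a'b$ vanishes for one of the $O(1)$ bases of $\ell'$. Now take a union
bound over $\ell$ and $\ell'$, where $\ell'$ runs over the other members of
$\mathcal L$ and over one line from each orbit in $Z$.
\end{proof}

If $e$ is an edge through a vertex $v$, we call $e\setminus\{v\}$ a
\emph{petal} of $v$.

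\begin{lemma}\label{lem:petals}
Two distinct vertices lie in at most $s$ common edges. Each vertex $v$ lies in
at most $\lambda$ edges, and for any $Z\subseteq X$, at least
$\lambda-O(|Z|+1)$ of them give a petal of $v$ disjoint from $Z$. Moreover, $v$
has at least $cN$ pairwise disjoint petals, for a constant $c>0$.
\end{lemma}

\begin{proof}
Let $v=[\ell]$. A plane through $\ell$ that contains a line from another orbit
$u$ is spanned by $\ell$ and one of the $s$ lines of $u$ that meet $\ell$. This
proves the first claim. Next, apply Lemma~\ref{lem:generic} to the lines of
$\langle\ell,z\rangle$ other than $\ell$, and to the set $Z\cup\{v\}$. All but
$O(|Z|+1)$ values of $z$ give a good plane whose petal avoids $Z$. Each of the
$\lambda$ planes through $\ell$ arises from some value of $z$, so the second
claim follows. For the third, choose petals one at a time, taking $Z$ to be the
union of those already chosen.
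\end{proof}

Finally, we consider divisibility. For any plane $B$, good or not, let
$\partial B$ be the formal sum of its lines, and let
$[\partial B]=\sum_{\ell\subset B}[\ell]$, regarded as an element of
$(\Z/M\Z)^X$. Let $\Lambda$ be the subgroup generated by all the $[\partial B]$.
We identify a subset of $X$ with the sum of its elements, and call it
\emph{divisible} if it lies in $\Lambda$. Tileable sets are divisible.

\begin{lemma}\label{lem:lattice}
The set $X$ is divisible. Moreover, for each line $\ell$, the formal multiple
$M\ell$ is a sum of $O(1)$ terms $\pm\partial B$.
\end{lemma}

\begin{proof}
The action is free, so the sum of $[\partial B]$ over one plane from each orbit
is $\lambda X$. Now $\lambda$ is prime to $q$. It is also prime to $q+1$ and to
$r$, because $\gcd(q^{n-2}-1,q^j-1)=q-1$ for $j=2,3$. Hence $\lambda$ is
invertible modulo $M$, and $X\in\Lambda$.

Fix a $5$-dimensional space containing $\ell$. Give each plane $B$ in it the
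weight $q^3(q+1)$, $-q^2$, or $q+1$ according as $\dim(B\cap\ell)$ is $2$, $1$,
or $0$. The planes through $\ell$ have total weight $M$. For a line meeting
$\ell$ in a point, the total is $q^3(q+1)-(q^2+q)q^2=0$. For a line disjoint
from $\ell$, it is $-(q+1)q^2+q^2(q+1)=0$.
\end{proof}

\section{Absorbers}\label{sec:absorbers}

Call $D\subseteq X$ \emph{$m$-balanced} if one can pick a line from each orbit
in $D$ so that the sum of these lines is a sum of at most $m$ terms
$\pm\partial B$. An \emph{absorber} for $D$ is a set $A\subseteq X\setminus D$
such that both $A$ and $A\cup D$ are tileable. We first turn a signed
representation into an absorber.

\begin{lemma}\label{lem:absorber}
For each fixed $m$ there is $\eps=\eps(q,m)>0$ such that the following holds
for large $n$. If $D$ is $m$-balanced and $Z\subseteq X$ has at most $\eps N$
elements, then $D$ has an absorber of size at most $r2^rm$ that is disjoint
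from $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of lines picked, and write
$\sum_{\ell\in\mathcal D}\ell=\sum_i\pm\partial B_i$. After cancellation, no
plane occurs with both signs. Give the index $i$, and each pair $(i,\ell)$ with
$\ell\subset B_i$, the sign of the $i$th term. For each line $\ell$, match the
negative pairs $(i,\ell)$ to distinct positive ones. This leaves one positive
pair unmatched if $\ell\in\mathcal D$, and none otherwise. Attach an
indeterminate $z_{i,\ell}$ to each pair, the same for two matched pairs and
otherwise all different. Two indices share at most one indeterminate, because
planes of opposite signs share at most one line.

We now build a cube of planes in $\widehat F$ on each $B_i$. Fix $i$, and write
$B=B_i$ and $z_\ell=z_{i,\ell}$. For each line $\ell\subset B$, choose
$y_\ell\in B\setminus\ell$, and let $g_\ell\colon B\to\widehat F$ be the linear
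map that vanishes on $\ell$ and sends $y_\ell$ to $z_\ell-y_\ell$. For each set
$S$ of lines of $B$, put
\[
f_S=\mathrm{id}_B+\sum_{\ell\in S}g_\ell .
\]
Substituting $y_\ell$ for each $z_\ell$ turns $f_S$ into the identity. Hence
$f_S(B)$ is a plane, and the line $f_S(\ell)$ determines $\ell$. This line
involves exactly the indeterminates indexed by $S\setminus\{\ell\}$, and it is
unchanged when $\ell$ is added to or removed from $S$. Therefore
\[
f_S(\ell)=f_{S'}(\ell')
\quad\Longleftrightarrow\quad
\ell=\ell'\ \text{ and }\ S\setminus\{\ell\}=S'\setminus\{\ell\}.
\]
So the planes $f_S(B)$ with $|S|$ even cover each of these $r2^{r-1}$ lines
exactly once, and so do the planes with $|S|$ odd.

The lines involving no indeterminate are those of $f_\varnothing(B)=B$. The
lines involving $z_\ell$ alone are those of
$f_{\{\ell\}}(B)=\langle\ell,z_\ell\rangle$ other than $\ell$; call this set
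$P_{i,\ell}$. Let $I_i$ be the set of lines involving two or more
indeterminates. Discarding the planes with $|S|\leq1$ leaves two partitions
into line sets of planes:
\begin{center}
the \emph{even} one, of $I_i\cup\bigcup_{\ell\subset B_i}P_{i,\ell}$,
\qquad and the \emph{odd} one, of $I_i$.
\end{center}

Matched pairs have the same set $P_{i,\ell}$. Apart from this, the sets $I_i$
and $P_{i,\ell}$ are pairwise disjoint, as their indeterminates show. Let
$\mathcal A$ be the union of all these sets. Taking the even partition for
positive $i$ and the odd one for negative $i$, we partition $\mathcal A$. The
opposite choice covers all of $\mathcal A$ except the sets $P_{i,\ell}$ of the
unmatched pairs. Adding the planes $\langle\ell,z_{i,\ell}\rangle$ of those
pairs, we partition $\mathcal A\cup\mathcal D$.

If $\eps$ is small, Lemma~\ref{lem:generic} gives a substitution that sends the
lines of $\mathcal A$ to distinct orbits outside $Z\cup D$. Every plane used
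above then becomes a good plane, so these orbits form the required absorber.
\end{proof}

Next we combine such absorbers into one set that works for all divisible
subsets of a given set at once.

\begin{lemma}\label{lem:omni}
There is a constant $\eps_1>0$ with the following property. Suppose that
$R\subseteq X$ has at most $\eps_1N$ elements and contains a petal of every
vertex. Then some set $A\subseteq X\setminus R$ of size $O(|R|)$ is an absorber
for every divisible $D\subseteq R$.
\end{lemma}

\begin{proof}
\emph{Step 1: few planes suffice.} For each $v\notin R$, fix a good plane $B_v$
whose edge consists of $v$ and a petal in $R$. Let
$\rho\colon(\Z/M\Z)^X\to(\Z/M\Z)^R$ be the homomorphism that fixes each
$v\in R$ and sends each $v\notin R$ to $v-[\partial B_v]$. A divisible set
$D\subseteq R$ satisfies $D=\rho(D)\in\rho(\Lambda)$. The group $\rho(\Lambda)$
has order at most $M^{|R|}$ and is generated by the elements $\rho[\partial B]$.
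At most $|R|\log_2M$ of them generate it, since each new generator at least
doubles the subgroup. Each $\rho[\partial B]$ is a combination of $[\partial B]$
and at most $r$ of the $[\partial B_v]$. So there is a set $\mathcal Q$ of
$O(|R|)$ planes such that every divisible $D\subseteq R$ can be written as
\begin{equation}\label{eq:D}
D=\sum_{B\in\mathcal Q}x_B[\partial B],\qquad 0\leq x_B<M.
\end{equation}

\emph{Step 2: the set $A$.} A \emph{flag} is a pair $(B,\ell)$ with
$B\in\mathcal Q$ and $\ell$ a line of $B$. For each vertex $v$, arrange the
flags with $[\ell]=v$ in a row, and between each two consecutive flags place $M$
petals of $v$. This takes $O(|R|)$ petals in all. By Lemma~\ref{lem:petals}, we
can choose them disjoint from $R$ and from each other if $\eps_1$ is small. Let
$A_0$ be their union.

For $B\in\mathcal Q$, let $U_B$ consist of the vertices of all petals next to a
flag of $B$, together with those $[\ell]\in R$ for which $\ell\subset B$. Then
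$|U_B|=O(1)$. Let $m$ be the constant found in Step~3. For each
$B\in\mathcal Q$ and each $m$-balanced $E\subseteq U_B$, choose an absorber
$A_{B,E}$ for $E$, disjoint from $R\cup A_0$ and from all earlier absorbers. The
set to be avoided always has size $O(|R|)$, so Lemma~\ref{lem:absorber} allows
this if $\eps_1$ is small. Let $A$ be the union of $A_0$ and all the $A_{B,E}$.

\emph{Step 3: absorbing $D$.} Let $D$ be as in~\eqref{eq:D}. We hand out
$A_0\cup D$ to the flags, one row at a time. If $v\in D$, then the row of $v$ is
nonempty by~\eqref{eq:D}, and $v$ goes to its first flag. Each petal in the row
goes to one of its two neighboring flags. Define the \emph{score} of a flag by
counting $+1$ if it receives $v$, and $-1$ for each petal it receives.

We can arrange that each flag $(B,\ell)$ has score congruent to $x_B$ modulo
$M$. Indeed, move along the row, giving each flag as many of the next $M$
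petals as it needs and passing the rest to its successor. The last flag is then
correct automatically. For, modulo $M$, the scores in the row add up to $1$ or
$0$ according as $v\in D$ or not, and by~\eqref{eq:D} so do the required values.

Let $E_B\subseteq U_B$ be the set of vertices received by the flags of $B$.
Represent a vertex $v$ given to $(B,\ell)$ by the line $\ell$. Represent a petal
given to $(B,\ell)$ by $\partial B'-\ell$, where $B'$ is a good plane through
$\ell$ that defines it. The representatives of $E_B$ then add up to
\[
\sum_{B'}\partial B'+\sum_{\ell\subset B}\operatorname{score}(B,\ell)\,\ell
\ =\ \sum_{B'}\partial B'+x_B\,\partial B+\sum_{\ell\subset B}k_\ell M\ell ,
\]
with at most $2Mr$ planes $B'$ and with integers $|k_\ell|\leq3$. By
Lemma~\ref{lem:lattice}, $E_B$ is $m$-balanced for a constant $m$ that depends
only on $q$.

The sets $E_B$ partition $A_0\cup D$. Hence $A\cup D$ is the disjoint union of
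the tileable sets $E_B\cup A_{B,E_B}$ and the remaining absorbers, which are
tileable too. The case $D=\varnothing$ shows that $A$ itself is tileable.
\end{proof}

\section{Solving the exact cover problem}\label{sec:cover}

We use Kahn's weighted form~\cite{Kahn} of the theorem of Frankl, R\"odl, and
Pippenger. Parallel edges do no harm in it, since they can be merged by adding
their weights.

\begin{theorem}\label{thm:kahn}
For all $r\geq2$ and $\eta>0$ there is $\delta>0$ such that the following
holds. Suppose that the edges of an $r$-uniform hypergraph have nonnegative
weights, with total weight $1$ on the edges through each vertex, and at most
$\delta$ on the edges through any two distinct vertices. Then some set of
disjoint edges covers all but at most a fraction $\eta$ of the vertices.
\end{theorem}

We must apply this after deleting $A\cup R$, and the uncovered set has to be
far smaller than the deleted one. The next lemma provides for this.

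\begin{lemma}\label{lem:almost}
There is a constant $\eps_2>0$ such that, for each fixed $\eta>0$ and large
$n$, every $Y\subseteq X$ with $|X\setminus Y|\leq\eps_2N$ has a tileable subset
of size at least $|Y|-\eta N$.
\end{lemma}

\begin{proof}
Consider only the edges inside $Y$. For $u,v\in Y$, let $T_{uv}$ be the number
of these edges that contain both $u$ and $v$. Row $v$ of the matrix $T$ has sum
$rT_{vv}$. Let $J$ be the all-ones matrix, and put $T_0=\lambda I+sJ$ and
$\mu=\lambda+s|Y|$. By Lemma~\ref{lem:petals}, the matrix $\Delta=T_0-T$ is
nonnegative, and $\lambda-T_{vv}=O(\eps_2N+1)$. By~\eqref{eq:count} we have
$\lambda+sN=r\lambda+q+1$. So row $v$ of $\Delta$ has sum
\[
\mu-rT_{vv}\ \leq\ r(\lambda-T_{vv})+q+1\ \leq\ \lambda/4,
\]
provided $\eps_2$ is small. In the maximum absolute row sum norm,
$T_0^{-1}=\lambda^{-1}(I-sJ/\mu)$ has norm at most $2/\lambda$, so
$\|T_0^{-1}\Delta\|\leq1/2$. Since $T_0\one=\mu\one$, the vector
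\[
w=\mu^{-1}\sum_{j\geq0}(T_0^{-1}\Delta)^j\,\one
\]
satisfies $Tw=\one$, and its entries lie in $[0,2/\mu]$.

Give each edge $e$ the weight $\sum_{u\in e}w_u$. The edges through $v$ have
total weight $(Tw)_v=1$. The edges through two distinct vertices have total
weight at most $2rs/\mu$, which tends to zero. Now apply Theorem~\ref{thm:kahn}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:singer}]
Let $p>0$ be a small constant, and put $\theta=cp^{r-1}/2$, with $c$ as in
Lemma~\ref{lem:petals}. Include each vertex in a set $R$ independently with
probability~$p$. By Chernoff's bound and a union bound, some outcome has
$|R|\leq2pN$ and contains at least $\theta N$ pairwise disjoint petals of every
vertex. If $p$ is small enough, Lemma~\ref{lem:omni} applies to $R$ and gives a
set $A$ with $|A\cup R|\leq\eps_2N$.

By Lemma~\ref{lem:almost}, disjoint edges inside $X\setminus(A\cup R)$ cover all
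but at most $\theta N/r$ of its vertices. Cover the remaining vertices one at a
time, each by means of an unused petal in $R$. Such a petal always exists,
because fewer than $\theta N$ vertices of $R$ are ever used.

The uncovered set is now $A\cup D$ for some $D\subseteq R$. The covered set and
$A$ are tileable, and $X$ is divisible by Lemma~\ref{lem:lattice}, so $D$ is
divisible. Hence $A\cup D$ is tileable, and therefore so is $X$.
\end{proof}

\section{Related results}\label{sec:related}

As observed in~\cite{BEOVW}, Singer-invariant $q$-Steiner systems give
difference families. Recall that subsets of an abelian group form a
\emph{difference family} of index one if each nonidentity element is, in exactly
one way, a quotient of two elements of one of the subsets. We identify the
points of $F$ with the elements of the cyclic group $C$.

\begin{corollary}
For every $q$ and all large $n\equiv1\pmod6$, the group $C$ has a difference
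family of index one whose members are planes.
\end{corollary}

\begin{proof}
Take one block from each orbit of a system given by Theorem~\ref{thm:singer},
and let $g\in C$ with $g\neq1$. Since $C$ acts freely on planes, the pairs
$(B,x)$ in which $B$ is a chosen block and $x,gx\in B$ correspond bijectively to
the blocks $x^{-1}B$ through the points $1$ and $g$. There is exactly one such
block.
\end{proof}

Blackburn and Etzion~\cite{BE} asked whether cyclic Grassmannian codes approach
the packing bound. Theorem~\ref{thm:singer} shows that, for dimension $3$,
subspace distance $4$, and large $n\equiv1\pmod6$, they attain it.

\section{Discussion and open problems}\label{sec:open}

The proof is not constructive, and the value of $n$ that it requires is very
large. In particular, it does not recover the explicit systems with $n=13$
from~\cite{BEOVW}, nor does it reach the general parameters of~\cite{KSS}. Some
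lower bound on $n$ is necessary, since no $\dS_2[2,3,7]$ or $\dS_3[2,3,7]$ is
invariant under a Singer subgroup; see~\cite{BEOVW}.

It was conjectured in~\cite{BEOVW} that an $\dS_2[2,3,n]$ exists for each prime
$n\equiv1\pmod6$ from $13$ onward. Theorem~\ref{thm:singer} suggests a stronger
form.

\begin{conjecture}
For every $n\geq13$ with $n\equiv1\pmod6$, some $\dS_2[2,3,n]$ is invariant
under a Singer subgroup.
\end{conjecture}

It would also be interesting to know whether the full normalizer of the Singer
subgroup can be prescribed for all large primes $n\equiv1\pmod6$, and to find an
explicit infinite family.

\begin{thebibliography}{99}

\bibitem{BE}
S.\,R. Blackburn and T. Etzion,
\emph{The asymptotic behavior of Grassmannian codes},
IEEE Trans. Inform. Theory \textbf{58} (2012), 6605--6609.

\bibitem{BEOVW}
M. Braun, T. Etzion, P.\,R.\,J. \"Osterg{\aa}rd, A. Vardy, and A. Wassermann,
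\emph{Existence of $q$-analogs of Steiner systems},
Forum Math. Pi \textbf{4} (2016), e7; arXiv:1304.1462.

\bibitem{Cameron}
P.\,J. Cameron,
\emph{Generalisation of Fisher's inequality to fields with more than one
element}, in: Combinatorics, London Math. Soc. Lecture Note Ser. 13, 1974, 9--13.

\bibitem{DKP}
M. Delcourt, T. Kelly, and L. Postle,
\emph{A short proof of the existence of $K_q^r$-absorbers}, arXiv:2412.09710.

\bibitem{DP}
M. Delcourt and L. Postle,
\emph{Refined absorption: a new proof of the existence conjecture},
arXiv:2402.17855.

\bibitem{Delsarte}
P. Delsarte,
\emph{Association schemes and $t$-designs in regular semilattices},
J. Combin. Theory Ser.~A \textbf{20} (1976), 230--243.

\bibitem{GKLO}
S. Glock, D. K\"uhn, A. Lo, and D. Osthus,
\emph{The existence of designs via iterative absorption: hypergraph
$F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023).

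\bibitem{GJ}
J.\,E. Graver and W.\,B. Jurkat,
\emph{The module structure of integral designs},
J. Combin. Theory Ser.~A \textbf{15} (1973), 75--90.

\bibitem{Kahn}
J. Kahn,
\emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem},
Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{Keevash}
P. Keevash,
\emph{A short proof of the existence of designs}, arXiv:2411.18291.

\bibitem{KSS}
P. Keevash, A. Sah, and M. Sawhney,
\emph{The existence of subspace designs}, arXiv:2212.00870.

\bibitem{Metsch}
K. Metsch,
\emph{Bose--Burton type theorems for finite projective, affine and polar
spaces}, in: Surveys in Combinatorics 1999, London Math. Soc. Lecture Note
Ser. 267, 137--166.

\end{thebibliography}

\end{document}
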